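\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{remark}[Theorem]{Remark}

\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[A short proof of convergence for FA1f]{A short proof of convergence to equilibrium for the Fredrickson-Andersen one spin facilitated model}
\author{Claude}
\date{Autonomous unpublished manuscript}

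\begin{abstract}
We study the FA1f model with vacancy density $q>1/2$ on an infinite connected graph of polynomial growth. Initially, the distance from a site to the closest vacancy is assumed to have a uniformly bounded exponential moment. Blondel, Cancrini, Martinelli, Roberto and Toninelli showed that the process relaxes to equilibrium, exponentially fast if the growth is linear and as a stretched exponential otherwise. We give a short, self-contained proof, which rests on applying the generator to two families of monomials. It needs no block decomposition, no restricted dynamics and no logarithmic Sobolev inequality, and it improves the stretched exponential bound to $e^{-t/(c\log t)}$.
\end{abstract}

\maketitle

\section{Introduction}

In the Fredrickson-Andersen one spin facilitated model (FA1f) \cite{FA}, each vertex of a graph is filled or empty. A vertex with an empty neighbour is resampled at rate one, becoming empty with probability $q$ and filled with probability $p=1-q$. All other vertices have to wait. This is one of the simplest kinetically constrained models of glassy dynamics (see \cite{HT}). The Bernoulli product measure $\mu$ of density $p$ is reversible, and on $\bbZ^d$ the spectral gap is positive for every $q>0$ \cite{CMRT}. On the other hand the process is not attractive, it cannot leave the completely filled configuration, and it satisfies no uniform logarithmic Sobolev inequality. The gap alone therefore does not settle what happens when the initial law is far from $\mu$.

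Blondel, Cancrini, Martinelli, Roberto and Toninelli \cite{BCMRT} proved convergence to $\mu$ for $q>1/2$ on graphs of polynomial growth. They pass to a finite volume, cut it into connected blocks, and show that with high probability every block keeps some vacancies. They then use hypercontractivity for a chain restricted to such configurations, whose spectral gap and log-Sobolev constant have to be estimated. To our knowledge this is still the only argument covering all $q>1/2$, and it is the one relied upon in \cite{BDT,E}. For $q$ close to one, exponential convergence was obtained by Mountford and Valle \cite{MV} and, for general constraints, by Hartarsky and F.~Toninelli \cite{HfT}. Open problems are discussed in \cite{MST}.

Here we prove the theorem of \cite{BCMRT}, with a better rate, by a more direct route. A centred monomial evolves into an average of centred monomials, indexed by a random finite set, the dual process. By Parseval's identity and the spectral gap, this set is large. For $q>1/2$ a centred monomial is exponentially small in the number of vacancies that it sees. It only remains to show that a large set is unlikely to be filled, and this follows from a maximum principle. Beyond the standard construction of the process, everything that we use is proved below.

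Several of these ideas have a history. Duality for spin systems with respect to product functions is classical \cite{HS,L}. Our duality function is the one for which Sudbury and Lloyd \cite{SL} showed that the biased annihilating branching process, the variant of FA1f with additive rates, is self-dual; see also \cite{JMS,MST}. G{\l}uchowski and Menz \cite{GM} use the same centred monomials to prove ergodicity of FA1f with added noise, and meet the threshold $1/2$ for the same reason as we do. Their result needs the noise. Confronting a large dual set with a well populated forward process is a standard plan, followed for instance in \cite{BDD}. Finally, the competition between the rates $p$ and $q$ in Section \ref{sec:filled} is the mechanism behind \cite[Proposition 4.1]{BCMRT}, which controls filled balls. What we add is an estimate for filled sets of arbitrary shape (Proposition \ref{prop:filled}), and its combination with the $L^2$ bound on the dual.

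\smallskip
The paper is organized as follows. Section \ref{sec:not} contains the notation and the theorem. The dual process is studied in Section \ref{sec:dual} and filled sets in Section \ref{sec:filled}. Section \ref{sec:main} puts the two together. Section \ref{sec:gap} gives a direct proof of the spectral gap bound.

\section{Notation and Result}\label{sec:not}

\subsection{The graph}
Throughout, $\cG=(V,E)$ is an infinite connected graph, $d$ is its distance and $\cN_x=\{y\colon d(x,y)=1\}$. For real $r\ge0$ put
\[
F(r)=\sup_{x\in V}|\{y\colon d(x,y)\le r\}|.
\]
We assume \emph{$(k,D)$-polynomial growth}, that is $F(r)\le kr^D$ for $r\ge1$. In particular all degrees are at most $k-1$. Since $\cG$ is infinite and connected, $F(r)\ge r$ and $D\ge1$. We write $\cS$ for the countable family of finite subsets of $V$, and $\partial B=\{x\in B\colon \cN_x\not\subset B\}$ for the \emph{inner} boundary of $B$.

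\subsection{The probability space}
Let $\Omega=\{0,1\}^V$, where $1$ means filled and $0$ empty. Fix $q\in(1/2,1]$ and set
\[
p=1-q,\qquad \rho=p/q<1,\qquad \gamma=(\sqrt q-\sqrt p)^2,
\]
with the convention $0^0=1$. Let $\mu$ be the product Bernoulli($p$) measure, and let $\mu_x$ denote the average over $\sigma(x)$ alone. For $A\in\cS$ we use the plain and the centred monomials
\[
\chi_A(\sigma)=\prod_{x\in A}\sigma(x),\qquad
\psi_A=\prod_{x\in A}\psi_x,\quad\text{where }\ \psi_x(\sigma)=\frac{\sigma(x)-p}{q}.
\]
The function $\psi_x$ equals $1$ if $x$ is filled and $-\rho$ if $x$ is empty. Hence $|\psi_A|\le1$, and
\begin{equation}\label{eq:orth}
\mu(\psi_A^2)=\rho^{|A|},\qquad \mu(\psi_A\psi_B)=0\quad\text{for }A\ne B .
\end{equation}
A function $g$ of $\sigma(x)$ equals $\mu_x(g)+q(g(1)-g(0))\psi_x$. Using this in each variable, we can write any local function $f$ (one depending on a finite set $\supp f$ of sites) as
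\begin{equation}\label{eq:expand}
f=\sum_{A\subset\supp f}b_A\psi_A,\qquad b_\emptyset=\mu(f),\qquad |b_A|\le2^{|A|}\|f\|_\infty .
\end{equation}

\subsection{The Markov process}
The FA1f process $(\sigma_t)_{t\ge0}$ has semigroup $P_t$ and generator given on local functions by
\[
\cL f=\sum_{x\in V}c_x\,(\mu_x(f)-f),\qquad c_x=1-\chi_{\cN_x}.
\]
Its law and expectation with initial distribution $\nu$ are $\bbP_\nu$ and $\bbE_\nu$. From the general theory \cite[Chapter I and Section IV.4]{L} we use that $\partial_tP_tf=P_t\cL f$ for local $f$, and that $\cL$ is self-adjoint in $L^2(\mu)$, with the local functions as a core and Dirichlet form
\[
\cD(f)=\sum_{x\in V}\mu\big(c_x\,(f-\mu_x(f))^2\big).
\]

\subsection{Main Result}
Let $\xi^x(\sigma)=\inf\{d(x,y)\colon\sigma(y)=0\}$.

\begin{Theorem}\label{main}
Let $q>1/2$ and let $\cG$ have $(k,D)$-polynomial growth. Suppose that the probability measure $\nu$ satisfies $\kappa:=\sup_{x}\nu(\theta_o^{\xi^x})<\infty$ for some $\theta_o>1$. Then for every local $f$ with $\mu(f)=0$ and every $t\ge2$,
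\[
|\bbE_\nu(f(\sigma_t))|\le c\,\|f\|_\infty
\begin{cases}
e^{-t/c}&\text{if }D=1,\\
e^{-t/(c\log t)}&\text{if }D>1,
\end{cases}
\]
where $c$ depends only on $q,k,D,\theta_o,\kappa$ and $|\supp f|$.
\end{Theorem}

\begin{remark}
This contains \cite[Theorem 2.1]{BCMRT}, where the bound for $D>1$ is $c\|f\|_\infty e^{-[t/(c\log t)]^{1/D}}$, because $a\ge a^{1/D}-1$ for $a\ge0$. The dependence of $c$ on $\theta_o$ is implicit there and cannot be avoided. Indeed, on $\bbZ$ with vacancies at the odd multiples of $R$ one has $\kappa=2$ for $\theta_o=2^{1/R}$, while the origin stays filled for a time at least of order $R$.
\end{remark}

\section{From configurations to finite sets}\label{sec:dual}

The \emph{dual process} $(A_t)_{t\ge0}$ is the following Markov chain on $\cS$. Each $x\in A_t$, at rate one, resamples its whole neighbourhood: every $y\in\cN_x$ is independently put in the set with probability $q$ and left out with probability $p$. Its generator is
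\[
\widehat\cL g(A)=\sum_{x\in A}\ \sum_{C\subset\cN_x}q^{|C|}p^{|\cN_x\setminus C|}\big[g\big((A\setminus\cN_x)\cup C\big)-g(A)\big].
\]
We write $\bP_A$, $\bE_A$ for the chain started from $A$. Since $x$ survives its own move, a nonempty set never becomes empty.

\begin{Proposition}\label{prop:dual}
Let $A\in\cS$ be nonempty and $t>0$.
\begin{enumerate}
\item[(i)] For all $\sigma\in\Omega$ one has $P_t\psi_A(\sigma)=\bE_A(\psi_{A_t}(\sigma))$.
\item[(ii)] If $q<1$, then
\[
\bP_A(|A_t|\le n_t)\le|A|e^{-t}+e^{-\gamma t/4},\qquad
n_t:=\frac{\gamma t}{2}\Big/\log\frac{|A|F(3kt)}{\rho\gamma t}.
\]
\end{enumerate}
\end{Proposition}

We first record the form of the maximum principle that is used here and in Section \ref{sec:filled}.

\subsection{A preliminary result on Markov chains}

\begin{Lemma}\label{lem:max}
Let $\cQ$ generate a Markov chain $(X_t)$ on $\cS$. Assume that the total jump rate from any $B$ is at most $|B|$, and that each jump modifies $B$ only inside $\{x\}\cup\cN_x$ for some $x\in B$. Then the chain does not explode. Moreover, if $u\colon[0,\infty)\times\cS\to\bbR$ is bounded above, is $C^1$ in time and satisfies $\partial_tu\le\cQ u$, then
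\[
u(t,B)\le \bE\big(u(0,X_t)\mid X_0=B\big).
\]
\end{Lemma}

\begin{proof}
Let $\tau_n$ be the time of the $n$-th jump. After $n$ jumps the rate is at most $|B|+kn$, and $\sum_{n\ge1}(|B|+kn)^{-1}=\infty$, so $\tau_n\to\infty$ almost surely. Only finitely many states can be reached in $n$ jumps, so Dynkin's formula gives
\[
u(t,B)\le\bE\big(u(t-t\wedge\tau_n,X_{t\wedge\tau_n})\mid X_0=B\big).
\]
Let $n\to\infty$ and apply Fatou's lemma to $\sup u-u$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:dual}}
(i) Since $\mu_x(\psi_A)=0$ for $x\in A$,
\[
\cL\psi_A=\sum_{x\in A}(\chi_{\cN_x}\psi_A-\psi_A).
\]
Now $\sigma(y)\psi_y=\sigma(y)=p+q\psi_y$, and therefore
\[
\chi_{\cN_x}\psi_A=\psi_{A\setminus\cN_x}\prod_{y\in\cN_x}(p+q\psi_y)
=\sum_{C\subset\cN_x}q^{|C|}p^{|\cN_x\setminus C|}\,\psi_{(A\setminus\cN_x)\cup C}.
\]
Thus the bounded function $u(t,A)=P_t\psi_A(\sigma)$ solves $\partial_tu=\widehat\cL u$. Apply Lemma \ref{lem:max} to $u$ and to $-u$.

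\smallskip
(ii) Let $\Lambda=\{y\colon d(y,A)\le3kt\}$, so that $|\Lambda|\le N:=|A|F(3kt)$. The function $W(B)=\sum_{y\in B}e^{d(y,A)}$ satisfies $\widehat\cL W\le e(k-1)W\le(3k-1)W$. Lemma \ref{lem:max} with $u=-e^{(3k-1)t}W$ gives $\bE_A(W(A_t))\le|A|e^{(3k-1)t}$. By Markov's inequality,
\begin{equation}\label{eq:speed}
\bP_A(A_t\not\subset\Lambda)\le|A|e^{-t}.
\end{equation}

By (i), $P_t\psi_A=\sum_B\bP_A(A_t=B)\psi_B$, and the series converges uniformly. The spectral gap of $\cL$ is at least $\gamma$ (Proposition \ref{prop:gap} below), so \eqref{eq:orth} yields
\[
\sum_{B\in\cS}\bP_A(A_t=B)^2\rho^{|B|}=\mu\big((P_t\psi_A)^2\big)\le e^{-2\gamma t}.
\]
Put $s=\rho\gamma t/N\in(0,1)$, so that $s^{-n_t}=e^{\gamma t/2}$. By the Cauchy-Schwarz inequality,
\begin{align*}
\bP_A(A_t\subset\Lambda,\ |A_t|\le n_t)^2
&\le e^{-2\gamma t}\sum_{B\subset\Lambda,\ |B|\le n_t}\rho^{-|B|}\\
&\le e^{-2\gamma t}s^{-n_t}\sum_{B\subset\Lambda}(s/\rho)^{|B|}
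\le e^{-2\gamma t}s^{-n_t}e^{sN/\rho}=e^{-\gamma t/2}.
\end{align*}
Together with \eqref{eq:speed} this proves (ii).\qed

\section{Filled sets out of equilibrium}\label{sec:filled}

At equilibrium a set $B$ is filled with probability $p^{|B|}$. In this section we obtain the bound $\rho^{|B|}$ out of equilibrium, up to an error that does not depend on $B$. Let $\nu,\theta_o,\kappa$ be as in Theorem \ref{main} and set
\[
\theta=\min(\theta_o,2q)>1,\qquad K=\sum_{r=0}^\infty F(r)\theta^{-r}<\infty,\qquad \lambda=\frac{q-1/2}{K^2}.
\]

\begin{Proposition}\label{prop:filled}
For all $B\in\cS$ and $t\ge0$,
\[
\bbE_\nu(\chi_B(\sigma_t))\le\rho^{|B|}+\kappa Ke^{-\lambda t}.
\]
\end{Proposition}

\begin{proof}
We apply the maximum principle to the generator on $\cS$
\[
\cH g(B)=\sum_{x\in\partial B}\Big(p\,[g(B\setminus\{x\})-g(B)]+q\,[g(B\cup\cN_x)-g(B)]\Big).
\]

\smallskip\noindent
\textbf{Step 1: a subsolution.} Let $v(t,B)=\bbE_\nu(\chi_B(\sigma_t))$. We have
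\[
\cL\chi_B=\sum_{x\in B}\big[p\,c_x(\chi_{B\setminus\{x\}}-\chi_B)-q\,c_x\chi_B\big].
\]
If $\cN_x\subset B$, then $c_x\chi_{B\setminus\{x\}}=0$ and the term indexed by $x$ vanishes. For $x\in\partial B$ we use $c_x\le1$ in the first summand, which is nonnegative, and $c_x\chi_B=\chi_B-\chi_{B\cup\cN_x}$ in the second. Taking expectations,
\begin{equation}\label{eq:sub}
\partial_tv\le\cH v .
\end{equation}

\smallskip\noindent
\textbf{Step 2: two supersolutions.} The first one is $\Phi(B)=\rho^{|B|}$. Since $|B\cup\cN_x|\ge|B|+1$ for $x\in\partial B$, and $p\rho^{n-1}+q\rho^{n+1}=\rho^n$ for $n\ge1$,
\begin{equation}\label{eq:Phi}
\cH\Phi\le0 .
\end{equation}

For the second one, let $\pi_z$ be the probability measure on $V$ proportional to $\theta^{-d(z,\cdot)}$, so that $K^{-1}\theta^{-d(z,y)}\le\pi_z(y)\le\theta^{-d(z,y)}$. We claim that
\begin{equation}\label{eq:iso}
\pi_z(B)\,\pi_z(B^c)\le K\pi_z(\partial B)\qquad\text{for all }z\in V,\ B\in\cS.
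\end{equation}
Let $U$ be whichever of $B$, $B^c$ does not contain $z$. A geodesic from $z$ to a point $y\in U$ passes through some $x\in\partial B$, and then $\pi_z(y)=\pi_z(x)\theta^{-d(x,y)}$. Summing over $y$ gives $\pi_z(U)\le K\pi_z(\partial B)$, which implies \eqref{eq:iso}.

Define
\[
\Psi(\emptyset)=0,\qquad \Psi(B)=\min_{z\in V}\pi_z(B^c)\quad\text{for }B\neq\emptyset .
\]
The minimum is attained, because $\pi_z(B)$ is positive and tends to $0$ as $d(z,B)\to\infty$. Fix $B\ne\emptyset$ and a minimizer $z$. Comparing with any $x\in B$, we get $\pi_z(B)\ge\pi_x(B)\ge1/K$. Hence \eqref{eq:iso} gives $\pi_z(\partial B)\ge\Psi(B)/K^2$. Each $x\in\partial B$ has a neighbour outside $B$, so $q\,\pi_z(\cN_x\setminus B)\ge q\,\pi_z(x)/\theta\ge\pi_z(x)/2$. Finally $\Psi(C)\le\pi_z(C^c)$ for every $C\in\cS$, with equality at $C=B$. Therefore
\begin{equation}\label{eq:Psi}
\begin{split}
\cH\Psi(B)&\le\sum_{x\in\partial B}\big[p\,\pi_z(x)-q\,\pi_z(\cN_x\setminus B)\big]\\
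&\le-(q-\tfrac12)\,\pi_z(\partial B)\le-\lambda\Psi(B).
\end{split}
\end{equation}
The resulting inequality is trivial for $B=\emptyset$.

\smallskip\noindent
\textbf{Step 3: comparison.} Take $B\neq\emptyset$ and $z$ as above. If $B$ is filled, then $\xi^z\ge d(z,B^c)$. By Markov's inequality,
\[
v(0,B)\le\kappa\,\theta^{-d(z,B^c)}\le\kappa K\pi_z(B^c)=\kappa K\Psi(B).
\]
Also $v(0,\emptyset)=1=\Phi(\emptyset)$. So the bounded function $u=v-\Phi-\kappa Ke^{-\lambda t}\Psi$ is nonpositive at time zero, and $\partial_tu\le\cH u$ by \eqref{eq:sub}, \eqref{eq:Phi} and \eqref{eq:Psi}. Lemma \ref{lem:max} gives $u\le0$ at all times. Since $\Psi\le1$, the proposition follows.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{eq:expand} it suffices to treat $\psi_A$ for nonempty $A\subset\supp f$, at the cost of a factor $3^{|\supp f|}\|f\|_\infty$. We estimate its expectation at time $2t$, with $t\ge1$.

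Since $|\psi_x|=\rho+(1-\rho)\sigma(x)$, for every $B\in\cS$ we have the convex combination
\[
|\psi_B|=\sum_{C\subset B}\rho^{|B\setminus C|}(1-\rho)^{|C|}\chi_C .
\]
Proposition \ref{prop:filled}, applied to each $C$, gives
\[
\bbE_\nu(|\psi_B(\sigma_t)|)\le\beta^{|B|}+\kappa Ke^{-\lambda t},\qquad \beta:=\rho+(1-\rho)\rho<1 .
\]
By the Markov property at time $t$ and Proposition \ref{prop:dual}(i),
\[
|\bbE_\nu(\psi_A(\sigma_{2t}))|
=\Big|\sum_{B\in\cS}\bP_A(A_t=B)\,\bbE_\nu(\psi_B(\sigma_t))\Big|
\le\bE_A\big(\beta^{|A_t|}\big)+\kappa Ke^{-\lambda t}.
\]
The constants $K$ and $1/\lambda$ are bounded in terms of $q,k,D,\theta_o$. If $q=1$, then $\beta=0$ and $A_t\ne\emptyset$, so the first term vanishes and we are done. If $q<1$, Proposition \ref{prop:dual}(ii) gives
\begin{equation}\label{eq:final}
|\bbE_\nu(\psi_A(\sigma_{2t}))|\le\beta^{n_t}+|A|e^{-t}+e^{-\gamma t/4}+\kappa Ke^{-\lambda t}.
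\end{equation}
Polynomial growth yields $F(3kt)/t\le k(3k)^Dt^{D-1}$. Hence $n_t\ge t/c$ if $D=1$, and $n_t\ge t/(c\log 2t)$ if $D>1$, with $c=c(q,k,D,|\supp f|)$. Inserting this in \eqref{eq:final} completes the proof.
\end{proof}

\begin{remark}
Up to \eqref{eq:final} we used only that the degrees are at most $k-1$ and that $K<\infty$. Both hold, with $k=F(1)$, whenever $\log F(r)=o(r)$, and in that case $n_t\to\infty$. Convergence to equilibrium therefore also holds on such graphs of intermediate growth, which the method of \cite{BCMRT} does not cover.
\end{remark}

\section{Spectral gap in infinite volume}\label{sec:gap}

It remains to prove the equilibrium estimate used in Proposition \ref{prop:dual}(ii). Positivity of the gap is known for all $q>0$ \cite{CMRT,CMRT2}. As in those papers, we keep a single facilitating neighbour for each site. For $q>1/2$ one can then conclude by a direct computation.

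\begin{Proposition}\label{prop:gap}
Let $1/2<q<1$. Every local $f$ with $\mu(f)=0$ satisfies $\cD(f)\ge\gamma\,\mu(f^2)$. Consequently $\mu((P_tf)^2)\le e^{-2\gamma t}\mu(f^2)$.
\end{Proposition}

\begin{proof}
Choose an infinite self-avoiding path $v_0,v_1,\dots$ in $\cG$. Set $h(v_i)=i$, and for $x$ off the path let $h(x)$ be minus the distance from $x$ to the path. Every $x$ has a neighbour with larger $h$; fix one and call it $x^+$. For nonempty $A\in\cS$ choose a maximizer $x_A$ of $h$ in $A$, and let $A^+=A\cup\{x_A^+\}$. The point $x_A^+$ is not in $A$ and is the unique maximizer of $h$ in $A^+$. Hence the map $A\mapsto A^+$ is injective.

Expand $f=\sum_{A\ne\emptyset}a_A\phi_A$ in the orthonormal functions $\phi_A=\rho^{-|A|/2}\psi_A$. On the event $\{\sigma(x^+)=0\}$, which has probability $q$, we have $c_x=1$ and $\phi_{\{x^+\}}=-\sqrt\rho$, so that
\[
f-\mu_x(f)=\sum_{A\ni x}a_A\phi_A
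=\sum_{A\colon x\in A,\ x^+\notin A}\big(a_A-\sqrt\rho\,a_{A\cup\{x^+\}}\big)\phi_A .
\]
The last sum does not depend on $\sigma(x^+)$. Therefore
\[
\cD(f)\ge q\sum_{x\in V}\ \sum_{A\colon x\in A,\ x^+\notin A}\big(a_A-\sqrt\rho\,a_{A\cup\{x^+\}}\big)^2
\ge q\sum_{A\ne\emptyset}\big(a_A-\sqrt\rho\,a_{A^+}\big)^2,
\]
where for each $A$ we kept only the term $x=x_A$. By injectivity, $\sum_{A\ne\emptyset}a_{A^+}^2\le\sum_{A\neq\emptyset}a_A^2=\mu(f^2)$. The triangle inequality in $\ell^2$ now gives
\[
\cD(f)\ge q(1-\sqrt\rho)^2\mu(f^2)=\gamma\,\mu(f^2).
\]
Since local functions form a core, the bound on $P_t$ follows from the spectral theorem.
\end{proof}

\end{document}
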